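\documentclass[a4paper,12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[textheight=220mm,textwidth=150mm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\newenvironment{pf}{\noindent{\em Proof.}}{\hfill$\Box$\par\medskip}

\def\Br{{\rm Br}}
\def\GL{{\rm GL}}
\def\SL{{\rm SL}}
\def\PGL{{\rm PGL}}
\def\tr{{\rm tr}}
\def\N{{\rm N}}
\def\A{{\mathbb A}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\sA{{\mathcal A}}
\def\sF{{\mathcal F}}

\title{Word varieties and companion matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Bandman, Kunyavski\u\i, and Skorobogatov described the solutions of a word
equation $w(A,B)=\alpha$ in $\SL(2)$ by means of a conic bundle over a surface, and
determined when the commutator equation defines a rational variety. We give elementary
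proofs of both theorems. The embedding into the conic bundle is given by three traces
and three matrix entries, and irrationality follows from unique factorisation.
\end{abstract}

\section*{Introduction}

Fix a field $k$, an element $w\neq 1$ of the free group $\sF_2$ of rank 2, and a
non-central semisimple matrix $\alpha\in\SL(2)(k)$ of trace $a$. The solutions of
$w(A,B)=\alpha$ in $\SL(2)\times\SL(2)$ form the {\em word variety} $S_{w,\alpha}$.
It has been known since Vogt and Fricke that the trace of $w(A,B)$ is a polynomial
$P_w$ in $s=\tr(A)$, $t=\tr(B)$, $u=\tr(AB)$, see \cite{Gol}. Thus $S_{w,\alpha}$ maps
to the {\em trace surface} $H_{w,a}\subset\A^3_k$ with equation $P_w=a$.

Let $V\subset\A^3_k$ be the open set where
$$F=s^2+t^2+u^2-stu-4$$
does not vanish. For ${\rm char}(k)\neq2$, the main theorem of Bandman, Kunyavski\u\i,
and Skorobogatov \cite[Theorem 3.2]{BKS} identifies the part of $S_{w,\alpha}$ above $V$
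with a dense open subset of a smooth conic bundle over $H_{w,a}\cap V$. Their principal
application \cite[Theorem 3.4]{BKS} concerns the commutator word: in this case
$S_{w,\alpha}$ is always $k$-unirational, and is $k$-rational exactly when $a-2$ or
$a^2-4$ is a square in $k$. This settled a question from \cite{RBKC}. We prove all
parts of both results, as Theorems \ref{main} and \ref{comm}, the first in any
characteristic. Weak approximation, which is also studied in \cite{BKS}, is not
discussed here.

The proof of the main theorem in \cite{BKS} starts from Nakamoto's theorem \cite{N}
that absolutely irreducible pairs form an \'etale $\PGL(2)$-torsor over $V$. It then
reduces the structure group to a torus and twists an open orbit of this torus in $\P^1$.
We replace these steps by a change of basis. If $v$ is not an eigenvector of
$W=w(A,B)$, then $W$ is a companion matrix in the basis $v,Wv$. Applied to the
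one-letter words, this shows that triples $(A,B,[v])$ up to conjugation are the points
of the conic bundle
\begin{equation}\label{conic}
x^2+y^2+z^2+syz+tzx+uxy=0
\end{equation}
over $V$. Applied to an arbitrary word, it gives the theorem. When $\alpha$ is a
companion matrix, the coordinates $x,y,z$ of the embedding are just the lower left
entries of $A$, $B$, $(AB)^{-1}$. A leading coefficient calculation takes the place of
Borel's theorem on the dominance of word maps.

For the commutator, \cite{BKS} relies on the Brauer groups of projective Markoff
surfaces, computed in \cite{CTWX} and \cite{LM}. We instead present the function field
by two norm equations. Unirationality and the rational cases can be read off from them,
and the irrational case takes two applications of unique factorisation. Brauer groups
appear only in Theorem \ref{comm} (i), which is a statement about them and is not used
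afterwards.

Several ingredients are borrowed. Lemma \ref{slice} is an instance of the usual slice
argument of invariant theory. The determinant in Proposition \ref{quot} was computed,
in other coordinates, in \cite[Proposition 2.4]{BKS}, where it serves to identify the
generic fibre. The diagonal matrices in the proof of Theorem \ref{main} (ii) and the
double cover in the proof of Theorem \ref{comm} (iv) also come from \cite{BKS}. The
symbol $(t^2-4,F)$ is familiar from the theory of character varieties, see
\cite[Corollary 2.9]{CRS}. Finally, our obstruction to rationality is that of
\cite{BKS} in elementary form: we make the same extension of the ground field, and our
function $h$ is taken, up to sign, from the second generator in
\cite[Proposition 3.2]{CTWX}.

\section{Preliminaries}

\subsection{Trace polynomials}

The facts in this subsection are classical. For $A,B\in\SL(2)$ put $C=(AB)^{-1}$, so
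that $ABC=I$, and define
$$f\colon\SL(2)\times\SL(2)\to\A^3_k,\qquad f(A,B)=(s,t,u)=(\tr(A),\tr(B),\tr(C)).$$
By Cayley--Hamilton, $A^{-1}=sI-A$, $B^{-1}=tI-B$, and $AB=uI-C$. Hence the
$\Z[s,t,u]$-span of $I,A,B,C$ is also the span of $I,A,B,AB$, and so is stable under
left multiplication by $A$. It contains $BA$, because $C=(tI-B)(sI-A)$, and it contains
$BC=A^{-1}$, so it is stable under left multiplication by $B$ too. For each word $w$ we
can therefore fix $p_i\in\Z[s,t,u]$ with
\begin{equation}\label{span}
w(A,B)=p_0I+p_1A+p_2B+p_3C,
\end{equation}
and then $P_w=2p_0+sp_1+tp_2+up_3$. For instance, $ABA=uA-B^{-1}$ gives
\begin{equation}\label{fricke}
ABA^{-1}B^{-1}=AB(uI-BA)=(t^2+u^2-1)I+(s-tu)A-tB-uC,
\end{equation}
so the trace polynomial of the commutator is $F+2$. We shall also use the identity
\begin{equation}\label{factor}
F(\lambda+\lambda^{-1},\mu+\mu^{-1},u)=
(u-\lambda\mu-\lambda^{-1}\mu^{-1})(u-\lambda\mu^{-1}-\lambda^{-1}\mu).
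\end{equation}

\begin{lem}\label{nonconst}
If $w\neq1$, then $P_w$ is non-constant as a polynomial over $k$.
\end{lem}
\begin{pf}
Choose $g\in\SL(2)(\bar k)$ with no zero entries; then $g^{-1}$ has none either.
Take $A={\rm diag}(\lambda,\lambda^{-1})$ and $B=gAg^{-1}$, where $\lambda$ is a variable.
For $m\neq0$ the trace $\lambda^m+\lambda^{-m}$ of $A^m$ and $B^m$ is non-constant.
So after conjugating $w$ we may assume that
$w(A,B)=A^{m_1}B^{n_1}\cdots A^{m_r}B^{n_r}$, with all exponents non-zero.
The leading term of $A^m$ is $\lambda^{|m|}$ times ${\rm diag}(1,0)$ or ${\rm diag}(0,1)$.
Thus the coefficient of $\lambda^{\sum(|m_i|+|n_i|)}$ in $\tr(w(A,B))$ is a product of
entries of $g$ and $g^{-1}$, which is not zero.
\end{pf}

\subsection{Norms and unique factorisation}

The next two lemmas are needed only for irrationality. They are elementary substitutes
for two standard facts: unramified Brauer classes of a rational variety are constant,
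and a conic kills only its own Brauer class (Witt). Given an involution $\sigma$ of a
field, we write $\N(\varphi)=\varphi\,\sigma(\varphi)$.

\begin{lem}\label{pure}
Suppose that ${\rm char}(k)\neq2$ and that $d\in k$ is not a square. Let
$E=k(z_1,\dots,z_n)$ be purely transcendental over $k$, let $t\in E\setminus k$, and let
$c_1,\dots,c_4\in k$ be distinct. If $\prod_{i=1}^4(t-c_i)$ is a norm from $E(\sqrt d)$,
then $h=(t-c_1)(t-c_2)$ lies in the group $\Gamma=k^\times\N(E(\sqrt d)^\times)$.
\end{lem}
\begin{pf}
Since $\Gamma$ contains all constants and squares, it suffices to show that each
irreducible $p\in k[z_1,\dots,z_n]$ either lies in $\Gamma$ or has $v_p(h)$ even.

If $p$ has a proper factor $p'$ over $k(\sqrt d)$, then $\N(p')$ is a non-constant
divisor of $p^2$ of smaller degree, with coefficients in $k$. So it is a constant
multiple of $p$, and $p\in\Gamma$.

Otherwise $v_p$ extends to a conjugation invariant valuation $E(\sqrt d)^\times\to\Z$,
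and so is even on norms. If $v_p(t)<0$, then $v_p(h)=2v_p(t)$. If $v_p(t)\geq0$, then at
most one of the four numbers $v_p(t-c_i)$ is non-zero. Their sum is even, hence all of
them are even.
\end{pf}

\begin{lem}\label{unit}
Let $R$ be a unique factorisation domain with an involution $\sigma$. If a unit of $R$
is the norm of an element of the field of fractions, then it is the norm of a unit.
\end{lem}
\begin{pf}
Write the unit as $\N(P/Q)$ with $P,Q\in R$ coprime. Then $P\sigma(P)$ and $Q\sigma(Q)$
are associates. As $P$ is prime to $Q$, it divides $\sigma(Q)$. As $\sigma(Q)$ is prime to
$\sigma(P)$, it divides $P$. Thus $P=\varepsilon\sigma(Q)$ for a unit $\varepsilon$, and
$\N(P/Q)=\N(\varepsilon)$.
\end{pf}

\section{Two matrices and a line}

\subsection{Companion matrices}

The group $G=\PGL(2)$ acts on $U=f^{-1}(V)\times\P^1_k$ by
$$g\cdot(A,B,[v])=(gAg^{-1},gBg^{-1},[gv]).$$
Let $e_1,e_2$ be the standard basis of $k^2$. For a word $W=w(A,B)$, let $U_W\subset U$ be
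the open subscheme $\det(v,Wv)\neq0$. Let $Y_W\subset f^{-1}(V)$ be the closed subscheme
$We_1=e_2$. Since $\det(W)=1$, this condition means that $W$ is the companion matrix
$$\begin{pmatrix}0&-1\\1&\tr(W)\end{pmatrix}.$$
We identify $Y_W$ with $Y_W\times\{[e_1]\}\subset U_W$.

\begin{lem}\label{slice}
The action map $G\times Y_W\to U_W$ is an isomorphism.
\end{lem}
\begin{pf}
Let $\gamma\colon U_W\to G$ send $(A,B,[v])$ to the class of the matrix with columns
$v,Wv$. Then $\gamma(g\omega)=g\gamma(\omega)$, and the fibre of $\gamma$ over $1$ is $Y_W$.
So the inverse morphism is $\omega\mapsto(\gamma(\omega),\gamma(\omega)^{-1}\omega)$.
\end{pf}

\subsection{The conic bundle}

Let $q(x,y,z)$ be the quadratic form in (\ref{conic}), and let $X\subset V\times\P^2_k$ be
given by $q=0$. The half-discriminant of $q$ is $4+stu-s^2-t^2-u^2=-F$, so $X\to V$ is a
smooth conic bundle. The bundle called $X$ in \cite{BKS} is by definition the quotient
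$U/G$. The next proposition shows that the two agree.

\begin{prop}\label{quot}
The formula
$$\pi(A,B,[v])=\big(f(A,B),\ (\det(v,Av):\det(v,Bv):\det(v,Cv))\big)$$
defines a principal $G$-bundle $\pi\colon U\to X$ which is locally trivial in the Zariski
topology. In particular, $X=U/G$.
\end{prop}
\begin{pf}
If $A$ and $B$ have a common eigenvector, with eigenvalues $\lambda$ and $\mu$, then
$u=\lambda\mu+\lambda^{-1}\mu^{-1}$, and $F=0$ by (\ref{factor}). Hence $U=U_A\cup U_B$,
and $\pi$ is a morphism to $V\times\P^2_k$. It is $G$-invariant, because $g\in\GL(2)$
multiplies the three determinants by $\det(g)$. The preimages of the charts $x\neq0$ and
$y\neq0$ are $U_A$ and $U_B$. These charts cover $X$, since $q(0,0,z)=z^2$.

By Lemma \ref{slice} it remains to show that $\pi$ maps $Y_A$ and $Y_B$ isomorphically
onto $X\cap\{x\neq0\}$ and $X\cap\{y\neq0\}$, respectively. A cyclic permutation of
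$A,B,C$ permutes $s,t,u$ and $x,y,z$ in the same way and preserves $F$ and $q$, so we need
only treat $Y_A$.

A pair consisting of a companion matrix $A\in\SL(2)$ and an arbitrary
$(2\times2)$-matrix $B$, over any $k$-algebra, can be written uniquely as
$$A=\begin{pmatrix}0&-1\\1&s\end{pmatrix},\qquad
B=\begin{pmatrix}-z-sy&\ u+y-s(t+z+sy)\\ y&t+z+sy\end{pmatrix}.$$
We have
$$AB=\begin{pmatrix}-y&*\\-z&u+y\end{pmatrix},\qquad
\det(B)=-z(t+z+sy)-y(u+y)=1-q(1,y,z).$$
So $A,B,AB$ have traces $s,t,u$, and in these coordinates $Y_A$ is given by $q(1,y,z)=0$
and $F\neq0$. On $Y_A$ the lower left entries of $A,B,C$ are $1,y,z$. Thus $\pi$ sends our
pair to $((s,t,u),(1:y:z))$, as required.
\end{pf}

\section{Word varieties}

\subsection{Main theorem}

We give $S_{w,\alpha}$ and $H_{w,a}$ the scheme structures defined by their equations.
As $X\to V$ is smooth, the theorem implies the same statement for the reduced structures.

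\begin{theo}\label{main}
Let $k$ be any field, let $1\neq w\in\sF_2$, and let $\alpha\in\SL(2)(k)$ be non-central
and semisimple, of trace $a$. Write $X_{w,a}$ for the preimage of $H_{w,a}\cap V$ in $X$.

{\rm (i)} As a scheme over $H_{w,a}\cap V$, the intersection $S_{w,\alpha}\cap f^{-1}(V)$
is isomorphic to a dense open subscheme of $X_{w,a}$.

{\rm (ii)} If $w\in[\sF_2,\sF_2]$, then $H_{w,a}\subset V$, so {\rm (i)} applies to the
whole of $S_{w,\alpha}$. In this case $S_{w,\alpha}$ has dimension $3$, and it is
geometrically integral whenever $P_w-a$ is irreducible over $\bar k$.
\end{theo}
\begin{pf}
(i) Put $W=w(A,B)$ and $L_w=p_1x+p_2y+p_3z$, with $p_i$ as in (\ref{span}). Let
$X_W\subset X$ be the open subscheme $L_w\neq0$. By (\ref{span}),
$$\det(v,Wv)=p_1\det(v,Av)+p_2\det(v,Bv)+p_3\det(v,Cv),$$
so $\pi^{-1}(X_W)=U_W$. The quotient $U_W/G$ is $Y_W$ by Lemma \ref{slice}, and it is
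$X_W$ by Proposition \ref{quot}. Hence $\pi$ restricts to an isomorphism of $V$-schemes
\begin{equation}\label{iso}
Y_W\xrightarrow{\ \sim\ }X_W.
\end{equation}

As $\alpha$ is not scalar, one of $e_1,e_2,e_1+e_2$ is not an eigenvector of $\alpha$.
After conjugating by an element of $\GL(2)(k)$, which does not affect $f$, we may
therefore assume that $\alpha$ is a companion matrix. Then $W=\alpha$ is equivalent to the
two conditions $We_1=e_2$ and $P_w=a$. So the restriction of (\ref{iso}) to the locus
$P_w=a$ is an isomorphism
$$S_{w,\alpha}\cap f^{-1}(V)\xrightarrow{\ \sim\ }X_{w,a}\cap X_W.$$

For density, take a $\bar k$-point of $H_{w,a}\cap V$. Since $\pi$ is surjective, this
point is $f(A,B)$ for some pair $(A,B)$. The matrix $w(A,B)$ has trace $a\neq\pm2$, so it
is not scalar, and $(A,B,[v])\in U_W$ for some $v$. Thus $X_W$ meets every $\bar k$-fibre
of $X_{w,a}\to H_{w,a}\cap V$. These fibres are irreducible, so $X_{w,a}\cap X_W$ is dense
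in $X_{w,a}$.

(ii) By (\ref{factor}), every zero of $F$ in $\bar k^3$ is the image under $f$ of a pair
of diagonal matrices. They commute, so $P_w$ takes the value $2\neq a$ there. Hence
$H_{w,a}\subset V$. By Lemma \ref{nonconst}, $H_{w,a}$ is non-empty of dimension 2. The
morphism $X_{w,a}\to H_{w,a}$ is smooth and its fibres are geometrically irreducible
curves. So $X_{w,a}$ has dimension 3, and is geometrically integral if $H_{w,a}$ is. Both
properties pass to a dense open subscheme.
\end{pf}

\subsection{Markoff surfaces and norm equations}

From now on ${\rm char}(k)\neq2$. Let $d\in k\setminus\{0,-4\}$. Write $M_d\subset V$ for
the Markoff surface $F=d$, and $X_d$ for its preimage in $X$. The closure $M'_d$ of $M_d$
in $\P^3_k$ is a smooth cubic surface, by the Jacobian criterion. Put $\tau=t^2-4$, and
consider two smooth affine conics over $k(t)$:
\begin{equation}\label{norms}
C_0\colon\ x_0^2-dy_0^2=\tau(\tau-d),\qquad\qquad C_1\colon\ x_1^2-dy_1^2=\tau.
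\end{equation}

\begin{lem}\label{fields}
The surface $M_d$ is geometrically integral, and $k(M_d)$ is the function field of $C_0$
over $k(t)$. The generic fibre of $X_d\to M_d$ is the projective closure of $C_1$ over
$k(M_d)$. Thus $k(X_d)$ is the function field of $C_0\times_{k(t)}C_1$.
\end{lem}
\begin{pf}
With $m=2u-st$ we have $4F=m^2-\tau(s^2-4)$, so $M_d$ is given by
\begin{equation}\label{markoff}
m^2=\tau s^2+4(d-\tau).
\end{equation}
The right hand side is not a square in $\bar k(t)[s]$, so $M_d$ is geometrically integral.
Put $x_0=\tau+2d/(s-2)$ and $y_0=m/(s-2)$. Then $t,x_0,y_0$ generate $k(M_d)$, and
(\ref{markoff}) gives
$$x_0^2-dy_0^2=\tau^2+\frac{4d\tau}{s-2}-\frac{d\tau(s+2)}{s-2}=\tau(\tau-d).$$
Next, completing squares in $q$ gives
$$4\tau q=\tau(2z+sy+tx)^2-(\tau x-my)^2+F\cdot(2y)^2.$$
Over $k(M_d)$ these three linear forms are independent and $F=d$, which proves the claim
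about the generic fibre.
\end{pf}

\subsection{The commutator equation}

Write $S_\alpha$ for the variety $ABA^{-1}B^{-1}=\alpha$.

\begin{theo}\label{comm}
Suppose that ${\rm char}(k)\neq2$. Let $\alpha\in\SL(2)(k)$ be non-central and semisimple,
and put $d=\tr(\alpha)-2$, so that $d\neq0,-4$.

{\rm (i)} The quaternion class $\sA=(t^2-4,d)$ belongs to $\Br(M'_d)$, and its restriction
to $M_d$ is the class of the conic bundle $X_d$.

{\rm (ii)} There is a dense open embedding $S_\alpha\hookrightarrow X_d$.

{\rm (iii)} The variety $S_\alpha$ is integral over $\bar k$.

{\rm (iv)} The variety $S_\alpha$ is unirational over $k$. In particular, $S_\alpha(k)$ is
Zariski dense when $k$ is infinite.

{\rm (v)} If $d$ or $d(d+4)$ is a square in $k$, then both $S_\alpha$ and $M_d$ are
$k$-rational. Otherwise neither of them is.
\end{theo}
\begin{pf}
By (\ref{fricke}) the trace surface is $M_d$, so (ii) and (iii) follow from
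Theorem \ref{main} and Lemma \ref{fields}. We also obtain
$$E:=k(M_d)=k(t,x_0,y_0)\ \subset\ K:=k(S_\alpha)=E(x_1,y_1),$$
with the relations (\ref{norms}). These fields have transcendence degrees 2 and 3.

(i) For a smooth integral variety $Z$, the group $\Br(Z)$ embeds into $\Br(k(Z))$ and
contains every 2-torsion class whose residues in codimension 1 are trivial
\cite[Theorems 3.5.5 and 3.7.1]{CTS21}. The conic $C_1$ has class $(\tau,d)=\sA$, so we
only have to check the residues of $\sA$ on $M'_d$. At a divisor with valuation $\nu$, the
residue is the square class of $d^{\nu(\tau)}$. Suppose that $\nu(\tau)$ is odd. Then
$\nu(t)\geq0$, so $\nu(\tau)>0$ and $\nu(\tau-d)=0$. Hence $\nu(x_0^2-dy_0^2)$ is odd,
which forces $d$ to be a square in the residue field.

(iv) Substitute $t=\lambda+\lambda^{-1}$, so that $\tau=\rho^2$ with
$\rho=\lambda-\lambda^{-1}$. Over $k(\lambda)$ the conics $C_0$ and $C_1$ have the points
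$(\rho^2,\rho)$ and $(\rho,0)$, and so become rational. Thus $K$ embeds into a purely
transcendental extension of $k(\lambda)$.

(v) Put $\xi_i=x_i+y_i\sqrt d$ for $i=0,1$. By (\ref{norms}), $x_i-y_i\sqrt d$ is a
rational function of $t$ and $\xi_i$. Writing $k'=k(\sqrt d)$, we deduce that
\begin{equation}\label{split}
E(\sqrt d)=k'(t,\xi_0),\qquad K(\sqrt d)=k'(t,\xi_0,\xi_1),
\end{equation}
and that $t,\xi_0,\xi_1$ are algebraically independent. This settles the case when $d$ is
a square. We now assume that it is not.

Suppose that $d(d+4)$ is a square, say $d+4=dc^2$ with $c\in k$. Then
$\tau-d=\N(t+c\sqrt d)$. Define $x',y'\in E$ by $\xi_0=(t+c\sqrt d)(x'+y'\sqrt d)$. Then
$(x',y')$ is an $E$-point of $C_1$, so $K$ is purely transcendental over $E$. Moreover
$E=k(t,x',y')$, and the equation of $C_1$ reads $(t-x')(t+x')=4-dy'^2$. Hence
$E=k(t-x',y')$, and both varieties are $k$-rational.

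Finally, suppose that $d(d+4)$ is not a square either. Then $d$ is not a square in
$k(\sqrt{d+4})$. Rationality is preserved by field extensions, so we may assume that
$d+4=b^2$ with $b\in k$. The elements $\pm2,\pm b$ are distinct, and
$$\N(\xi_0)=(t+2)(t-b)(t-2)(t+b).$$
Put $h=(t+2)(t-b)$. Assume that $E$ or $K$ is purely transcendental over $k$. Applying
Lemma \ref{pure} to that field, we find $c\in k^\times$ such that $ch$ is a norm from
$K(\sqrt d)$ to $K$. By (\ref{split}), $K(\sqrt d)$ is the field of fractions of the
Laurent polynomial ring
$$R=k'(t)[\xi_0^{\pm1},\xi_1^{\pm1}].$$
This ring is stable under conjugation, which sends $\xi_0$ to $\tau(\tau-d)/\xi_0$ and
$\xi_1$ to $\tau/\xi_1$. Its units are the elements $\varphi\,\xi_0^i\xi_1^j$ with
$\varphi\in k'(t)^\times$ and $i,j\in\Z$, and $ch$ is one of them. So Lemma \ref{unit}
gives an identity in $k(t)$ of the form
$$c\,(t+2)(t-b)=\N(\varphi)\,(t^2-4)^{i+j}\,(t^2-b^2)^i.$$
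The function $\N(\varphi)$ has even order at every $k$-point of the $t$-line. Comparing
orders at $t=2$ shows that $i+j$ is even, while comparing them at $t=-2$ shows that $i+j$
is odd. This contradiction completes the proof.
\end{pf}

\subsection{Complements}

\begin{rem}{\rm
In the proof of Theorem \ref{main} (i), semisimplicity was needed only for density.
Scaling $(x:y:z)$ so that $L_w=1$, we see that for every non-central $\alpha$ the scheme
$S_{w,\alpha}\cap f^{-1}(V)$ is isomorphic to the subscheme of $\A^6_k$ given by $F\neq0$,
$P_w=a$, $q=0$, $L_w=1$. By (\ref{fricke}), for non-central $\alpha$ with
$d=\tr(\alpha)-2\neq0$ the variety $S_\alpha$ is thus isomorphic to
$$F=d,\qquad q=0,\qquad (s-tu)x-ty-uz=1.$$
}\end{rem}

\begin{rem}{\rm
Replacing $\xi_0$ by $\xi_0/\xi_1$ in (\ref{norms}) shows that, for $\alpha$ as in
Theorem \ref{comm}, $S_\alpha$ is birational to the intersection of two quadrics
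$$x_1^2-dy_1^2=t^2-4,\qquad x_2^2-dy_2^2=t^2-d-4$$
in $\A^5_k$. Threefolds of this shape are known from descent on Ch\^atelet surfaces
\cite{CTCS}. Here the Ch\^atelet surface is the one given by the equation of $C_0$.
}\end{rem}

\end{document}
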